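\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title{Model theory of simple Galois actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C60; Secondary 03C45, 12H10, 12E30.}
\thanks{\textit{Key words and phrases}. Difference field, Simple theory, PAC field, Hilbert's Theorem 90.}

\DeclareMathOperator{\aut}{Aut}\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\gal}{Gal}\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\ch}{char}
\newcommand{\Zz}{\mathbb{Z}}\newcommand{\Qq}{\mathbb{Q}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
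\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that if a bounded (for example, simple PAC) field has an automorphism of infinite order with an infinite fixed field, and the resulting difference field has a simple theory, then the field is separably closed and the absolute Galois group of the fixed field is $\widehat{\Zz}$. No existential closedness is assumed. In characteristic $0$, we require the definable subfields of the fixed field to be PAC. The main tool holds in all characteristics: in a simple bounded field which is not separably closed, all the automorphisms over an infinite definable subfield are uniformly definable. We also give consequences for actions of arbitrary groups.
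\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a group $G$, a \emph{$G$-field} is a field on which $G$ acts by automorphisms, and a \emph{difference field} is here a $\Zz$-field. The main source of tame theories of $G$-fields has been the model companion, denoted $G$-TCF. The question of its existence is now settled, and we recall the main steps.
\begin{itemize}
\item For $G=\Zz$, one gets the theory ACFA (see \cite{CH}). Its models are algebraically closed and their fixed fields are pseudofinite. For $G=\Zz\times\Zz$, there is no model companion by a theorem of Hrushovski.

\item The theory $G$-TCF exists for finite groups \cite{Sjo,HK} and for $G=\Qq$ \cite{Med}.

\item Beyarslan and Kowalski \cite{BK} determined the torsion Abelian groups $A$ for which $A$-TCF exists. They described these theories by \emph{Galois axioms}, which say that the fields of invariants are PAC and prescribe their absolute Galois groups.

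\item Yanagawa \cite[Theorem C]{Yan} proved that $G$-TCF exists exactly when $G$ is locally free, or $G$ is locally finite and satisfies a bound on the Frattini covers of its finite subgroups.
\end{itemize}
All these model companions are simple (combine \cite[Corollary 10.4.5]{Yan} and \cite[Corollary 4.31]{Hof}). The negative results, however, concern only \emph{generic} actions, since their proofs use existential closedness to solve difference equations. Thus they leave open whether the excluded configurations appear in some other simple theory. For example, can a pseudofinite field with an automorphism of infinite order have a simple theory? Our main result says that simplicity itself is the obstruction.

\begin{theorem}\label{main}
Let $(K,\sigma)$ be a difference field, possibly with extra structure, whose theory is simple. Suppose that $\sigma$ has infinite order, that $C:=\fix(\sigma)$ is infinite, and that at least one of the following holds:
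\begin{enumerate}
\item[(a)] $\ch(K)>0$;
\item[(b)] $\ch(K)=0$ and every definable subfield of $C$ is PAC;
\item[(c)] $\sigma$ has arbitrarily large finite orbits.
\end{enumerate}
Then we have the following.
\begin{enumerate}
\item The maps $y\mapsto\sigma(y)-y$ on $K$ and $y\mapsto\sigma(y)/y$ on $K^*$ are onto.
\item If $K$ is bounded (which is automatic when $K$ is PAC, or just large), then $K$ is separably closed and $\gal(C)\cong\widehat{\Zz}$.
\end{enumerate}
\end{theorem}

In particular, let $K$ be a field of characteristic $0$ with an automorphism of infinite order. If the theory of this difference field is simple and its definable subfields are PAC, then $K$ is algebraically closed and the fixed field is pseudofinite. These are the Galois axioms of ACFA (see \cite[Section 2.2]{BK}). For a simple faithful action of an arbitrary group $G$ we deduce, under similar assumptions, that either $G$ is periodic, or $G$ is torsion-free and the field is separably closed (Theorem \ref{groups}). For Abelian groups we recover exactly the list of groups having a model companion (Corollary \ref{abelian}).

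The closest earlier results are the following. Beyarslan and Kowalski \cite{BK26} showed that no model companion exists after adding an automorphism to a completion of ACFA, or to certain bounded PAC fields. Yanagawa \cite[Theorems 6.2.3 and 7.3.2]{Yan} obtained a dichotomy like the one above for sufficiently saturated pseudo-existentially closed $G$-fields. Zou \cite{Zou} showed that certain ultraproducts of finite fields with Frobenius are not simple. Each of these results is about a specified class of structures. The prototype of a statement about \emph{all} theories in a given class is Hrushovski's theorem \cite{Hr} that a non-trivial definable automorphism of a superstable field has a finite fixed field.

We use the following conventions. A \emph{simple field} is an infinite field, possibly with extra structure, whose theory is simple, and ``definable'' means ``definable with parameters''. The absolute Galois group of a field $K$ is denoted by $\gal(K)$, and $K$ is \emph{bounded} if it has finitely many separable extensions of each degree. A field is \emph{PAC} if it is existentially closed in each of its regular extensions \cite[Proposition 11.3.5]{FJ}. Simple PAC fields are bounded by \cite{Cha}, and so are simple large fields by \cite{PW}. In characteristic $p$, we write $\wp(y):=y^p-y$.

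\begin{definition}
A family of sets is \emph{uniformly definable} if there is one formula $\varphi(y,z)$ such that each member of the family is defined by $\varphi(y,b)$ for some $b$. A family of maps is uniformly definable if the family of their graphs is.
\end{definition}

The proof of Theorem \ref{main} rests on the next result, which needs none of the assumptions (a)--(c). Here $\aut(K/C)$ is the group of \emph{all} field automorphisms of $K$ fixing $C$ pointwise.

\begin{theorem}\label{rigid}
Let $K$ be a simple bounded field which is not separably closed, and let $C$ be an infinite definable subfield of $K$. Then $\aut(K/C)$ is uniformly definable. In particular, this group and its action on $K$ are interpretable in $K$.
\end{theorem}

\begin{remark}
We comment on the assumptions of Theorem \ref{main}.
\begin{enumerate}
\item The fixed field has to be infinite, as the Frobenius automorphism of a pseudofinite field of positive characteristic shows. The order has to be infinite, because of the theories $G$-TCF for finite cyclic $G$.
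\item We were not able to remove the extra assumption in characteristic $0$. Without it, we prove that the conclusion holds unless the powers of $\sigma$ are uniformly definable (Theorem \ref{dich}).
\end{enumerate}
\end{remark}

The plan of the paper is as follows. Section \ref{secgen} contains the tools from simplicity theory and from field theory. In Section \ref{secaut}, we show that an element of $K$ can be recovered from the pattern of multiplicative cosets along finitely many $C$-lines, and we deduce Theorem \ref{rigid}. In Section \ref{secneg}, we show that each of (a)--(c) prevents the powers of $\sigma$ from being uniformly definable. Theorem \ref{main} follows in Section \ref{secpos}. Section \ref{secmisc} deals with other groups and with the questions which remain open.

\section{General results about simple fields}\label{secgen}
In this section, $K$ is a simple field. We use the basic properties of non-forking independence $\ind$, including the Independence Theorem over models, as presented in \cite{Wag}. When no base is indicated, independence is over $\emptyset$.

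\subsection{Chain conditions}
The statements below are standard consequences of the absence of the tree property (see \cite[Chapters 2 and 4]{Wag}).

\begin{fact}\label{chain}
Let $\varphi(y,z)$ be a formula in a simple theory.
\begin{enumerate}
\item For some $n$, there is no $n$-branching tree of height $n$ of instances of $\varphi$ in which siblings are pairwise inconsistent and each branch is consistent.
\item There is no consistent sequence $(\varphi(y,b_i))_{i<\omega}$ such that each $\varphi(y,b_i)$ $2$-divides over $\{b_j\ |\ j<i\}$.
\item There is a finite bound on the lengths of chains, under strict inclusion, of sets defined by instances of $\varphi$.
\item There is no sequence $(W_i)_{i<\omega}$ of subgroups of a definable group, each defined by an instance of $\varphi$, such that $\bigcap_{j\leqslant i+1}W_j$ has infinite index in $\bigcap_{j\leqslant i}W_j$ for all $i$.
\end{enumerate}
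\end{fact}

By Item (3), no real closed field is interpretable in a simple theory. The proof of the next lemma follows an argument from \cite{KSW}.

\begin{lemma}\label{subspace}
Let $C$ be an infinite definable subfield of $K$ and $W$ be a proper definable $C$-linear subspace of $K$. Then there are $b_1,\ldots,b_n\in K^*$ such that $\bigcap_i b_i^{-1}W=0$.
\end{lemma}
\begin{proof}
A proper inclusion of $C$-vector spaces has infinite index. By Fact \ref{chain}(4), there is a minimal finite intersection $I$ of spaces of the form $b^{-1}W$. Then $I\subseteq b^{-1}W$ for all $b\in K^*$, so $KI\subseteq W\neq K$. Hence $I=0$.
\end{proof}

\subsection{Generic elements}
In this subsection, $K$ is a monster model and $A,B$ are small sets, possibly containing imaginaries. An element $a\in K$ is \emph{generic over $A$} if $a\ind_Ab$ implies $a+b\ind Ab$ for all $b\in K$. The following can be found in \cite[Chapter 4]{Wag}. Item (3) uses that additive and multiplicative generics coincide, which was shown in \cite{PSW}.

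\begin{fact}\label{gen}
\begin{enumerate}
\item The set of elements generic over $A$ is non-empty and type-definable over $A$. Such elements are not algebraic over $A$.
\item If $A\subseteq B$, then $a$ is generic over $B$ if and only if $a$ is generic over $A$ and $a\ind_AB$.
\item If $a$ is generic over $A$, then so are $1/a$ and $ba+b'$, for all $b,b'\in K\cap\dcl(A)$ with $b\neq 0$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{genset}
Let $X\subseteq K$ be an $A$-definable set containing an element generic over $A$.
\begin{enumerate}
\item If $X$ is a subgroup of $K^*$, then it has finite index.
\item Every element of $K$ has the form $(x_1-x_2)/(x_3-x_4)$ with $x_1,\ldots,x_4\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $b\neq 0$, the set $bX+b'$ contains an element generic over $Abb'$, so it does not divide over $A$. By compactness, there is no infinite family of pairwise disjoint sets of this form. This gives Item (1). For Item (2), let $y\in K$. Since $X$ is infinite, the sets $X+yx_3$ and $X+yx_4$ meet for some distinct $x_3,x_4\in X$, as required.
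\end{proof}

The next lemma provides generic elements which behave like infinitesimals. The idea of applying the Hales--Jewett theorem to multiplicative cosets in a field is taken from Im and Larsen \cite{IL}.

\begin{lemma}\label{hj}
Let $H\leqslant K^*$ be an $A$-definable subgroup of finite index. Then there is $v$ generic over $A$ such that $1+av\in H$ for all $a\in K\cap\dcl(A)$.
\end{lemma}
\begin{proof}
By Fact \ref{gen}(1) and compactness, it is enough to treat $a\in A_0$, where $A_0\subseteq K\cap\dcl(A)$ is finite and $0\in A_0$. Choose $w_1,\ldots,w_N,z$, each generic over $A$ and the previous ones, and colour $(a_1,\ldots,a_N)\in A_0^N$ by the coset $(z+\sum_ia_iw_i)H$. If $N$ is large, then the Hales--Jewett theorem \cite{HJ} gives a monochromatic combinatorial line. That is, there are a non-empty $I\subseteq\{1,\ldots,N\}$ and $a_i\in A_0$ for $i\notin I$ such that for
$$z':=z+\sum_{i\notin I}a_iw_i,\qquad w':=\sum_{i\in I}w_i,$$
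all the elements $z'+aw'$ with $a\in A_0$ lie in $z'H$. We have $w'\neq0$ and $z'$ is generic over $Aw_1\ldots w_N$, so $v:=w'/z'$ works.
\end{proof}

\subsection{Kummer and Artin--Schreier extensions}

\begin{lemma}\label{kummer}
Let $F$ be a field which is neither separably closed nor real closed.
\begin{enumerate}
\item There are a finite separable extension $F\subseteq L$ and a prime $\ell$ such that either $\ell\neq\ch(F)$ and $L^*/L^{*\ell}$ is non-trivial, or $\ell=\ch(F)$ and $L/\wp(L)$ is non-trivial.
\item If $F$ is bounded, then we can also arrange that this quotient is finite and that every automorphism of $F$ extends to $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Artin--Schreier theorem, $F(\sqrt{-1})$ is not separably closed. Hence some finite separable extension $L_0$ of $F(\sqrt{-1})$ has a cyclic extension of prime degree $\ell$. If $\ell\neq\ch(F)$, we may adjoin the $\ell$-th roots of unity to $L_0$, since this is an extension of degree prime to $\ell$. By Kummer theory or Artin--Schreier theory, $L_0$ satisfies Item (1).

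For Item (2), let $L$ be the compositum of all separable extensions of $F$ of degree at most $[L_0:F]$. It is finite over $F$, hence bounded, and every automorphism of $F$ extends to it. The relevant quotient is finite, since $L$ has finitely many cyclic extensions of degree $\ell$. It remains to see that it is non-trivial. If $\ell=\ch(F)$, we use that the trace $L\to L_0$ is onto and commutes with $\wp$. Otherwise, take $r\in L_0^*\setminus L_0^{*\ell}$. As $\sqrt{-1}\in L_0$, all the polynomials $t^{\ell^m}-r$ are irreducible over $L_0$, so $L^*$ is not $\ell$-divisible.
\end{proof}

\section{Automorphism groups}\label{secaut}
Let $K$ be a simple field, $C$ be an infinite definable subfield of $K$, and $H$ be a proper definable subgroup of $K^*$. Until the end of the proof of Corollary \ref{unif}, we work in the structure $(K,+,\cdot,C,H)$, whose theory is simple as well. Let
$$\chi:K\longrightarrow K^*/H\cup\{0\},\qquad \chi(y):=yH.$$
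For $y,v\in K$, the \emph{pattern} $e(y,v)$ is the function
$$C\longrightarrow K^*/H\cup\{0\},\qquad c\mapsto\chi(y+cv).$$
Having the same pattern is a $\emptyset$-definable equivalence relation on $K^2$. Therefore the patterns form an imaginary sort $S$, and $e:K^2\to S$ is $\emptyset$-definable. (Power cosets were used to restrict automorphisms of pseudofinite fields in \cite{BH} and \cite{BK26}, and the Independence Theorem was applied to such cosets in \cite{PSW}.) We will show that $K$ is internal to $S$. In the next two lemmas, $K$ is a monster model.

\begin{lemma}\label{sep}
For any small set $A$ and any distinct $k,k'\in K$, there is $u$ generic over $Akk'$ such that $\chi(k+u)\neq\chi(k'+u)$.
\end{lemma}
\begin{proof}
Let $r\in K^*\setminus H$ and let $w$ be generic over $Akk'r$. Replacing $w$ with $rw$ if necessary, we have $w\notin H$. Then $u:=\frac{k-k'}{w-1}-k'$ is generic over $Akk'$, and $(k+u)/(k'+u)=w$.
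\end{proof}

\begin{lemma}\label{step}
Let $B$ be a small set of imaginaries and $k\in K\setminus\acl(B)$. Then there are $u,v\in K$ such that
$$uv\ind Bk\qquad\text{and}\qquad e(k+u,v)\notin\acl(Buv).$$
\end{lemma}
\begin{proof}
Take a small model $M$ such that $B\subseteq M^{\mathrm{eq}}$ and $k\notin M$. The type $q:=\tp(k/M)$ is not algebraic.

\medskip\noindent
{\bf Claim.} There are $u,v$ with $uv\ind M$ such that $e(y+u,v)$ takes infinitely many values as $y$ ranges over
$$Y:=\{y\models q\ |\ y\ind\nolimits_Muv\}.$$

Assume the Claim for a moment. The set $Y$ is type-definable over $Muv$, so by compactness there is $y\in Y$ with $e(y+u,v)\notin\acl(Muv)$. By transitivity, $uv\ind My$. An automorphism over $M$ taking $y$ to $k$ moves $(u,v)$ to the required pair.

\begin{proof}[Proof of Claim]
Suppose first that $H$ has infinite index. Take distinct realizations $(k_i)_{i<\omega}$ of $q$, an element $u$ generic over $M$ and all the $k_i$, and $v:=0$. Then each $k_i$ is in $Y$. For $i\neq j$, the element
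$$\frac{k_i+u}{k_j+u}=1+\frac{k_i-k_j}{k_j+u}$$
is generic, so it is not in $H$ by Lemma \ref{genset}(1). Hence the patterns $e(k_i+u,0)$ are pairwise distinct.

Suppose now that $H$ has finite index, so each coset of $H$ is $M$-definable. Take $k'\models q$ different from $k$, and take $u$ given by Lemma \ref{sep} for $A=M$. Let $v$ be given by Lemma \ref{hj} for $A=Mkk'u$. Then $uv\ind Mkk'$. For $c\in C\cap M$, we set $z_c:=u+cv$. By the choice of $v$, we have
\begin{equation}\label{const}
\chi(k+z_c)=\chi(k+u),\qquad\chi(k'+z_c)=\chi(k'+u).
\end{equation}

Let $c,d\in C\cap M$ be distinct. By symmetry $u$ is generic over $Mv$, hence so is $z_c$. By symmetry again, $v$ is generic over $Mz_c$, hence so is $z_d=z_c+(d-c)v$. Therefore
$$z_c\ind\nolimits_Mz_d,\qquad k\ind\nolimits_Mz_c,\qquad k'\ind\nolimits_Mz_d.$$
By the Independence Theorem, there is $y$ realizing $\tp(k/Mz_c)\cup\tp(k'/Mz_d)$ such that $y\ind_Mz_cz_d$. The pairs $(z_c,z_d)$ and $(u,v)$ are interdefinable over $M$, so $y\in Y$. By \eqref{const}, we get
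$$\chi(y+z_c)=\chi(k+u)\neq\chi(k'+u)=\chi(y+z_d).$$
Thus the functions $e(y+u,v)$, for $y\in Y$, separate the points of the infinite set $C\cap M$. Each of them has a finite range, so there are infinitely many of them.
\end{proof}
This completes the proof of the lemma.
\end{proof}

\begin{theorem}\label{internal}
There are a $\emptyset$-definable partial function $\Psi$, a finite tuple $a$ from $K$, and $n\geqslant0$ such that $K=\Psi(a,S^n)$.
\end{theorem}
\begin{proof}
For a fixed $\Psi$, the existence of $a$ is a first-order statement, so we may assume that $K$ is a monster model. Fix $k$ generic over $\emptyset$. For $a=(u_1,v_1,\ldots,u_m,v_m)$ and $y\in K$, we write
$$e_a(y):=\big(e(y+u_1,v_1),\ldots,e(y+u_m,v_m)\big)\in S^m.$$

\medskip\noindent
{\bf Claim 1.} There is $a$ such that $a\ind k$ and $k\in\acl(a,e_a(k))$.
\begin{proof}[Proof of Claim 1]
Assume not. We construct $u_i,v_i$ inductively, starting from the empty tuple. Suppose that $a=(u_1,v_1,\ldots,u_m,v_m)$ is independent from $k$, and let $B_m:=(a,e_a(k))$. Since $k\notin\acl(B_m)$, Lemma \ref{step} gives $u_{m+1},v_{m+1}$. The extended tuple is still independent from $k$. The element $s_{m+1}:=e(k+u_{m+1},v_{m+1})$ has infinitely many conjugates over $B_mu_{m+1}v_{m+1}$, so the formula
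$$e(y+u_{m+1},v_{m+1})=s_{m+1}$$
$2$-divides over $B_m$. All these formulas are instances of a single one and are satisfied by $k$. This contradicts Fact \ref{chain}(2).
\end{proof}

\noindent
{\bf Claim 2.} There is $a$ such that $a\ind k$ and $k\in\dcl(a,e_a(k))$.
\begin{proof}[Proof of Claim 2]
Choose $a$ as in Claim 1 with the smallest possible number of conjugates of $k$ over $(a,e_a(k))$. Suppose that $k'\neq k$ is such a conjugate. Take $u$ from Lemma \ref{sep} for $A=a$, and let $a':=(a,u,0)$. Then $a'\ind k$. Since $e(k'+u,0)\neq e(k+u,0)$, the element $k'$ is not conjugate to $k$ over $(a',e_{a'}(k))$. This contradicts the minimality.
\end{proof}

By Claim 2, we have $k=\Phi(a,e_a(k))$ for a $\emptyset$-definable partial function $\Phi$ with values in $K$. The $a$-definable set $X:=\Phi(a,S^m)$ contains $k$, which is generic over $a$. By Lemma \ref{genset}(2), we can take
\[
\Psi(a,s_1,s_2,s_3,s_4):=\frac{\Phi(a,s_1)-\Phi(a,s_2)}{\Phi(a,s_3)-\Phi(a,s_4)},\qquad s_i\in S^m.\qedhere
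\]
\end{proof}

\begin{cor}\label{unif}
Let $\Gamma:=\{\theta\in\aut(K/C)\ |\ \theta(H)=H\}$.
\begin{enumerate}
\item The family of those $\theta\in\Gamma$ which act trivially on $K^*/H$ is uniformly definable.
\item If $H$ has finite index, then $\Gamma$ is uniformly definable.
\end{enumerate}
\end{cor}
\begin{proof}
Each $\theta\in\Gamma$ is an automorphism of the structure $(K,+,\cdot,C,H)$, so it acts on $S$. Let $\bar\theta$ be the induced permutation of $K^*/H\cup\{0\}$. Since $\theta$ fixes $C$ pointwise, we have
$$\theta(e(y,v))=e(\theta(y),\theta(v))=\bar\theta\circ e(y,v).$$
In the situation of Item (1), the action of $\theta$ on $S$ is therefore trivial. In the situation of Item (2), it is one of finitely many definable maps. By Theorem \ref{internal}, the graph of $\theta$ consists of the pairs
$$\big(\Psi(a,s),\Psi(\theta(a),\theta(s))\big),\qquad s\in S^n,$$
which is a uniform definition with the parameter $\theta(a)$.
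\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The field $K$ is not real closed, so we can take $L$ and $\ell$ given by Lemma \ref{kummer}(2) for $F=K$. The pair $(L,C)$ is interpretable in $K$, hence it is simple. Every element of $\aut(K/C)$ extends to $L$, so it is enough to show that $\aut(L/C)$ is uniformly definable. If $\ell\neq\ch(K)$, this is Corollary \ref{unif}(2) for the field $L$ and $H=L^{*\ell}$.

Let $\ell=\ch(K)$. The set $W:=\{y\in L\ |\ Cy\subseteq\wp(L)\}$ is a proper definable $C$-subspace of $L$. Take $b_1,\ldots,b_n$ from Lemma \ref{subspace} and representatives $r_1,\ldots,r_m$ of $L/\wp(L)$. Then $y\in L$ is determined by the cosets $cb_iy+\wp(L)$, for $c\in C$ and $i\leqslant n$. Hence, for $\theta\in\aut(L/C)$, we have $y'=\theta(y)$ if and only if
$$\forall c\in C\ \ \bigwedge_{i,j}\Big(cb_iy-r_j\in\wp(L)\ \leftrightarrow\ c\,\theta(b_i)y'-\theta(r_j)\in\wp(L)\Big).$$

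The last sentence of the theorem follows, since ``this parameter defines an automorphism over $C$'' is a first-order condition.
\end{proof}

\section{Negative results}\label{secneg}
In this section and the next one, $K$ is a simple field, $\sigma$ is a definable automorphism of $K$ of infinite order, and $C:=\fix(\sigma)$ is infinite. Our goal here is the following.

\begin{theorem}\label{noflow}
If one of the conditions {\rm(a)--(c)} from Theorem \ref{main} holds, then the family $(\sigma^n)_{n>0}$ is not uniformly definable.
\end{theorem}

We need first the additive version of Hilbert's Theorem 90.

\begin{prop}\label{add}
The map $\sigma-1:K\to K$ is onto. If $\ch(K)=p>0$, then $\sigma$ has an orbit of size $p^j$ for every $j>0$.
\end{prop}
\begin{proof}
Suppose that the $C$-subspace $W:=(\sigma-1)(K)$ is proper, and take $b_1,\ldots,b_n$ from Lemma \ref{subspace}. Choose $d_0,\ldots,d_n\in K$, not all zero, solving the $n$ linear equations $\sum_j\sigma^{-j}(b_i)d_j=0$. The automorphisms $\sigma^0,\ldots,\sigma^n$ are distinct, so by Dedekind's lemma there is $y\in K$ such that $k:=\sum_j\sigma^j(d_jy)\neq0$. Since $\sigma$ acts trivially on $K/W$, for each $i$ we get
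$$b_ik\equiv\sum_j\sigma^{-j}(b_i)d_jy=0\pmod W.$$
This contradicts the choice of $b_1,\ldots,b_n$.

Let $\ch(K)=p$. By the first part, there is $y$ such that $(\sigma-1)^{p^{j-1}}(y)=1$, that is, $\sigma^{p^{j-1}}(y)=y+1$. The orbit of $y$ has size $p^j$.
\end{proof}

The next lemma uses the method of Duret \cite{Dur} for coding finite sets in PAC fields.

\begin{lemma}\label{powers}
Let $D$ be a simple PAC field of characteristic $0$ and $m>0$. Then the family of maps $d\mapsto d^{mn}$ on $D$, for $n>0$, is not uniformly definable.
\end{lemma}
\begin{proof}
Assume that it is. If $D$ is algebraically closed, then the groups of roots of unity of order dividing $2^jm$ contradict Fact \ref{chain}(3). Otherwise, Lemma \ref{kummer}(1) gives a finite extension $L$ of $D$, a prime $\ell$, and $r\in L^*\setminus L^{*\ell}$. The field $L$ is PAC by \cite[Corollary 11.2.5]{FJ}.

Let $q\geqslant2$ be a multiple of $m$. The polynomial $t^q+t$ has simple critical points with pairwise distinct critical values. Hence the Galois group of $t^q+t-T$ over $D^{\mathrm{alg}}(T)$ is the full symmetric group \cite[Section 4.4]{Ser}, and the splitting field of this polynomial over $D(T)$ is regular over $D$. As $D$ is PAC, for some $b\in D$ the polynomial $t^q+t-b$ has $q$ distinct roots $d_1,\ldots,d_q$ in $D$.

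Fix $j\leqslant q$. We adjoin to $L(T)$ an $\ell$-th root of $T+d_i$ for each $i\leqslant j$, and an $\ell$-th root of $(T+d_i)/r$ for each $i>j$. The resulting field is regular over $L$, since the $T+d_i$ are independent modulo $\ell$-th powers in $L^{\mathrm{alg}}(T)^*$. So there is $w\in L$ such that $w+d_i\in L^{*\ell}$ exactly for $i\leqslant j$. Therefore the uniformly definable family of sets
$$\{d\in D\ |\ d^q+d=b,\ w+d\in L^{*\ell}\}\qquad(m\mid q,\ b\in D,\ w\in L)$$
contains arbitrarily long chains, contradicting Fact \ref{chain}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{noflow}]
Assume that $(\sigma^n)_{n>0}$ is uniformly definable. By Fact \ref{chain}(3), the chain of fields $\fix(\sigma^{n!})$ stabilizes, so (c) fails. By Proposition \ref{add}, (a) fails too. We assume (b) and work towards a contradiction. Let
$$H:=\{\sigma(y)/y\ |\ y\in K^*\}.$$
By Proposition \ref{add}, there is $x\in K$ with $\sigma(x)=x+1$.

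\medskip\noindent
{\bf Claim 1.} There is a definable subfield $D\subseteq C$ such that $x+d\in xH$ for all $d\in D$.
\begin{proof}[Proof of Claim 1]
The set
$$P:=\{a\in C\ |\ x+a+b\in(x+b)H\ \text{ for all }b\in C\}$$
is a definable additive subgroup of $C$. It contains $1$, since $\sigma(x+b)=x+1+b$. Hence $D:=\{d\in C\ |\ dP\subseteq P\}$ is a definable subring of $C$ contained in $P$. For a non-zero $d\in D$, the chain $(d^nP)_n$ stabilizes by Fact \ref{chain}(3). So $dP=P$ and $d^{-1}\in D$.
\end{proof}

By (b), the field $D$ is PAC. By Claim 1, if $f\in D[t]$ has degree $j$, has leading coefficient $r$, and splits into linear factors over $D$, then
\begin{equation}\label{lead}
f(x)\in rx^jH.
\end{equation}

\noindent
{\bf Claim 2.} The group $D^*\cap H$ has finite index in $D^*$.
\begin{proof}[Proof of Claim 2]
Assume not. Fix $n>0$ and $r_1,\ldots,r_n\in D^*$ lying in different cosets of $H$. For $1\leqslant i\leqslant n$ and $\nu\in\{1,\ldots,n\}^n$, we define
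$$\pi_i(t):=\prod_{j=1}^{n-i}(t+j),\qquad f_{\nu,i}(T,t):=\sum_{j=i}^nT^{j-i}r_{\nu(j)}\pi_j(t).$$
As a polynomial in $t$, $f_{\nu,i}$ has degree $n-i$ and leading coefficient $r_{\nu(i)}$. Modulo $T$, it has $n-i$ distinct roots in $D$. By Hensel's lemma, it splits over $D((T))$. The PAC field $D$ is existentially closed in its regular extension $D((T))$, so there is $s\in D^*$ such that all the polynomials $f_{\nu,i}(s,t)$ split over $D$.

For a sequence $\eta$ from $\{1,\ldots,n\}$ of length $i\leqslant n$, let
$$g_\eta:=\sum_{j=1}^is^jr_{\eta(j)}\pi_j(x).$$
If $i>0$, let also
$$X_\eta:=g_{\eta|(i-1)}+s^ir_{\eta(i)}x^{n-i}H.$$
The sets attached to siblings are pairwise disjoint, by the choice of $r_1,\ldots,r_n$. If $\nu$ has length $n$, then
$$g_\nu-g_{\nu|(i-1)}=s^if_{\nu,i}(s,x),$$
so $g_\nu\in X_{\nu|i}$ for all $i$ by \eqref{lead}. Each $X_\eta$ is defined by an instance of the formula $y\in z_1+z_2H$, and $n$ was arbitrary. This contradicts Fact \ref{chain}(1).
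\end{proof}

Let $m:=[D^*:D^*\cap H]$. For each $d\in D^*$, there is $y\in K^*$ with $\sigma(y)=d^my$, and any such $y$ satisfies $\sigma^n(y)=d^{mn}y$. Hence the maps $d\mapsto d^{mn}$ on $D$ are uniformly definable, which contradicts Lemma \ref{powers}.
\end{proof}

\section{Positive results}\label{secpos}
We keep the assumptions from the beginning of Section \ref{secneg}. The following dichotomy holds in every characteristic.

\begin{theorem}\label{dich}
Either the family $(\sigma^n)_{n>0}$ is uniformly definable, or Items $(1)$ and $(2)$ from Theorem \ref{main} hold.
\end{theorem}
\begin{proof}
Suppose that this family is not uniformly definable. Then, for each $m>0$, the family $(\sigma^{mn})_{n>0}$ is not uniformly definable either. Its members fix $C$ pointwise and act trivially on $K^*/H_m$, where
$$H_m:=\{\sigma^m(y)/y\ |\ y\in K^*\}.$$
By Corollary \ref{unif}(1), we get $H_m=K^*$ for all $m>0$. Together with Proposition \ref{add}, this proves Item (1).

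Assume that $K$ is bounded. The group $\aut(K/C)$ contains all the powers of $\sigma$, so $K$ is separably closed by Theorem \ref{rigid}. In particular, $K$ contains the separable closure of $C$, and $\sigma$ restricts to a topological generator of $\gal(C)$. An element with a $\sigma$-orbit of size $n$ is separable of degree $n$ over $C$. So it remains to find, for each prime power $q$, a finite orbit of size divisible by $q$.

If $q$ is a power of $\ch(K)$, we use Proposition \ref{add}. Otherwise, let $\zeta\in K$ be a primitive $q$-th root of unity and take $m>0$ such that $\sigma^m(\zeta)=\zeta$. Since $H_m=K^*$, there is $y\neq0$ with $\sigma^m(y)=\zeta y$. The $\sigma^m$-orbit of $y$ has size $q$, so the $\sigma$-orbit of $y$ is finite of size divisible by $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorems \ref{noflow} and \ref{dich}.
\end{proof}

\section{Miscellaneous results}\label{secmisc}
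In this section, we pass from one automorphism to a group of automorphisms, and we list what our arguments do not give.

\subsection{Arbitrary groups}
The next result is the counterpart, for simple theories, of the dichotomy from \cite{Yan} mentioned in the Introduction. Its last clause is a form of Hrushovski's obstruction for $\Zz\times\Zz$ which does not refer to existential closedness.

\begin{theorem}\label{groups}
Let $K$ be a faithful $G$-field with a simple theory. Assume that $K$ is bounded and that $K^{G_0}$ is infinite for each finitely generated $G_0\leqslant G$. If $\ch(K)=0$, assume also that every definable subfield of $K$ is PAC.
\begin{enumerate}
\item If $K$ is not separably closed, then every finitely generated subgroup of $G$ has finite exponent.
\item If $K$ is separably closed, then $G$ is torsion-free and $\gal(\fix(g))\cong\widehat{\Zz}$ for each $g\neq1$. Moreover, if $h\in G$ commutes with $g\neq 1$, then a positive power of $h$ fixes $\fix(g)$ pointwise.
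\end{enumerate}
\end{theorem}
\begin{proof}
For Item (1), let $G_0\leqslant G$ be finitely generated and $C:=K^{G_0}$. By Theorem \ref{rigid}, $\aut(K/C)$ is uniformly definable. If $G_0$ does not have finite exponent, then by compactness some elementary extension $K'$ of $K$ has a definable automorphism of infinite order fixing $C(K')$ pointwise. The field $K'$ is again bounded and not separably closed. In characteristic $0$, its definable subfields are PAC, since for each formula this is expressed by a set of first-order sentences \cite[Section 11.3]{FJ}. This contradicts Theorem \ref{main}.

For Item (2), a non-trivial element of finite order would have a real closed fixed field by the Artin--Schreier theorem, which is impossible. Let $g\neq 1$ and $F:=\fix(g)$. By Theorem \ref{main}, we have $\gal(F)\cong\widehat{\Zz}$, so $F$ is bounded and not separably closed. The difference field $(F,h|_F)$ is simple and its fixed field is infinite. By Theorem \ref{main} again, $h|_F$ has finite order.
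\end{proof}

\subsection{Abelian groups}
We call a $G$-field \emph{separating} if, for each $g\in G$, the pointwise stabilizer of $\fix(g)$ in $G$ is $\langle g\rangle$. For $g=1$, this says that the action is faithful.

\begin{cor}\label{abelian}
For an Abelian group $A$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item The theory $A$-{\rm TCF} exists.
\item There is a separating $A$-field $K$ of characteristic $p$ with a simple theory such that $K^{A_0}$ is PAC for each finitely generated $A_0\leqslant A$.
\end{enumerate}
\end{cor}
\begin{proof}
Assume (1), and let $K$ be an existentially closed $A$-field of characteristic $p$. By \cite[Corollary 2.3.5]{Yan}, it is separating and the fields $K^{A_0}$ are PAC. Its theory is simple, as recalled in the Introduction.

Assume (2). The field $K$ is simple and PAC, hence bounded. PAC fields are infinite, so Theorem \ref{groups} applies. If $A$ is not torsion, then we are in the case of Theorem \ref{groups}(2). Since $K$ is separating, $A$ is torsion-free of rank one. So $A$ is locally free, and $A$-TCF exists by \cite[Theorem C]{Yan}.

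If $A$ is torsion, we use the Frattini cover argument from \cite{BK,Yan}. Suppose that $A$-TCF does not exist. By \cite[Theorem 1.1 and Remark 1.2]{BK}, for some prime $\ell$ the group $A$ has arbitrarily large finite $\ell$-subgroups $P$ of rank $r\geqslant2$. The free pro-$\ell$ group of rank $r$ is a Frattini cover of $P$. The group $\gal(K^P)$ is projective \cite[Theorem 11.6.2]{FJ}, so the restriction map $\gal(K^P)\to P$ lifts to this cover, and the lift is onto. Hence $\gal(K)$ maps onto the kernel of the cover. By the Nielsen--Schreier formula, this kernel is free pro-$\ell$ of rank $1+|P|(r-1)$. These ranks are unbounded, contradicting the boundedness of $K$.
\end{proof}

The same proof gives the implication $(2)\Rightarrow(1)$ in characteristic $0$, provided that all definable subfields of $K$ are PAC.

\subsection{Remaining questions}
We do not know the answers to the following.
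\begin{enumerate}
\item Can a simple field of characteristic $0$ have an automorphism of infinite order whose powers are uniformly definable? By Theorem \ref{dich}, a negative answer would remove the conditions (a)--(c) from Theorem \ref{main}. In any example, the field $D$ from Section \ref{secneg} is a simple field which is not PAC.
\item Can ``has finite exponent'' be replaced with ``is finite'' in Theorem \ref{groups}(1)?
\item Is there a simple faithful $(\Zz\times\Zz)$-field of characteristic $0$ whose definable subfields are PAC? By Theorem \ref{groups}, it would be algebraically closed, and the fixed field of each non-trivial element would be a finite extension of the field of invariants of the whole group.
\end{enumerate}

\end{document}
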